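\documentclass[12pt]{amsart}
\usepackage{amssymb, amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mh}{\widehat{\mathsf{M}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\gr}{\mathrm{gr}}
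\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Borcherds products approximating motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an orthogonal modular variety of dimension $n$, Ma constructed complexes $\M_p$, $p\leq n$, out of lattices and elliptic modular forms in order to approximate the Gersten complexes. We extend them to all $p$ and correct the comparison map by certain rational constants. We then show that they are the weight graded pieces of a mixed Tate motive over $\Q$ whose motivic cohomology maps to all higher Chow groups $\CH^p(X,m)$. Every cocycle of the corrected complex gives a higher Chow cycle when $m\leq 5$, and in general there is an obstruction with coefficients in $K_5(\Q), K_9(\Q),\dots$. We also prove that $H^1\M_p$ has infinite dimension for every $p\geq 2$.
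\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

An orthogonal modular variety carries a large supply of explicit subvarieties, the special cycles. Each of them carries explicit functions, the Borcherds products \cite{Bo98}, whose divisors are again special. These are the raw materials for elements of the higher Chow groups of Bloch \cite{Bl}, and Ma \cite{Ma2} recently assembled them into a complex. The aim of this paper is to carry his construction from Milnor $K$-theory to motivic cohomology, in every codimension and every degree.

Let $L_0$ be an even lattice of signature $(2,n)$ with $n>0$. Let $\G$ be any finite-index subgroup of ${\rm O}^+(L_0)$ containing $-1$, and let $X=\D/\G$ be the modular variety. A primitive sublattice $L\subset L_0$ of signature $(2,n-r)$ defines a special cycle of codimension $r$. Let $M(L)$ be the $\Q$-linear space of input forms for Borcherds products of weight $0$ for $L$. Ma's complex $\M_p$ consists in degree $r$ of $\G$-invariant families of elements of $\wedge^{p-r}M(L)$. His main theorem (\cite{Ma2} Theorem 1.1) states that, for $p\leq n$, the Borcherds lift is a morphism from $\M_p$ to the Gersten complex $\K_p$ of $X$ in Milnor $K$-theory. Here and below, multiplicative groups, $K$-groups and Chow groups are tensored with $\Q$.

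This leaves three points to be addressed.
\begin{enumerate}
\item The range $p>n$, where values at CM points enter, is excluded.
\item A class in $H^{p-m}\K_p$ is known to come from $\CH^p(X,m)$ only for $m\leq 3$, and determines such a cycle only for $m\leq 2$. For $m\geq 4$, the lifting of the classes coming from $\M_p$ is posed as a problem in \cite{Ma2} \S 6.3.
\item The statement itself needs a correction. The restriction of a Borcherds product differs from the lift of the restricted input form by a rational constant, which is missing in \cite{Ma2} Lemma 2.1. Because of it, the Borcherds lift does not commute with the differentials in general (Example \ref{ex: constant}).
\end{enumerate}

\subsection*{The results}

We write $K_i=K_i(\Q)\otimes\Q$. Thus $K_1=\Q^\times\otimes \Q$, and for $j\geq2$ the space $K_{2j-1}$ has dimension $1$ or $0$ according as $j$ is odd or even \cite{Bor}. In \S\ref{sec: complex} we define $\M_p$ for all $p$, and an explicit differential on
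\[
\Mh_p=\M_p\oplus (K_1\otimes \M_{p-1})
\]
which accounts for the constants. We also put
\[
\Ob^p(m)=\bigoplus_{j\ \mathrm{odd},\ 3\leq j\leq m/2} K_{2j-1}\otimes H^{p-m+j}\M_{p-j}.
\]

\begin{theorem}\label{thm: main}
Let $p, m\geq 0$ be arbitrary.

(1) $\Mh_p$ is a complex, and the Borcherds lift defines a morphism $\psi\colon \Mh_p\to\K_p$.

(2) There are $\Q$-linear spaces $\SH^p(m)$, defined in terms of lattices and elliptic modular forms, with a long exact sequence
\[
\cdots\to \Ob^p(m+1)\to \SH^p(m)\to H^{p-m}\Mh_p\stackrel{\delta}{\to}\Ob^p(m)\to\cdots
\]
and canonical maps $\SH^p(m)\to\CH^p(X,m)$. The diagram
\[
\begin{CD}
\SH^p(m) @>>> \CH^p(X,m)\\
@VVV @VVV\\
H^{p-m}\Mh_p @>{\psi}>> H^{p-m}\K_p
\end{CD}
\]
commutes, where the right map is the edge map of the coniveau spectral sequence.
\end{theorem}

The groups $\SH^p(m)$ of \textit{special higher cycles} are the motivic cohomology of an ind-object of mixed Tate motives over $\Q$, whose part of weight $2p$ is $\M_p$. Since $\Ob^p(m)=0$ for $m\leq5$, we obtain canonical maps
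\[
H^{p-m}\Mh_p\to \CH^p(X,m),\qquad m\leq 4,
\]
and every class in $H^{p-5}\Mh_p$ lifts to $\CH^p(X,5)$. For any $m$, a class $\xi$ with $\delta\xi=0$ lifts to $\CH^p(X,m)$.

The second result concerns the size of these groups.

\begin{theorem}\label{thm: size}
(1) For all $L_0$, $\G$ and $p\geq 2$, the space $H^1\M_p$ has infinite dimension.

(2) If $L_0$ is unimodular and $2\leq p\leq n-2$, the image of $\SH^p(p-1)\to H^1\M_p$ already has infinite dimension.
\end{theorem}

Part (2) shows that unobstructed cocycles are abundant in every degree $m\geq 1$. Part (1) answers Question (2) of \cite{Ma2} \S 1 in the negative. It does the same for the kernel in Question (1) there: for $L_0=2U$ and $\G={\rm O}^+(L_0)$ we have $X=\mathbb{A}^2$ and $\CH^2(X,1)=0$.

\subsection*{Related works}

The complex $\M_p$, its residue maps and the identity $\partial\circ\partial=0$ for $p\leq n$ are due to Ma \cite{Ma2}, following a proposal of Ramakrishnan \cite{Ra}. His maps for $m=0$, and for $m=1$ modulo decomposable cycles, are not affected by the constants. Cycles of type $(2,1)$ made from Borcherds products were studied by Garcia \cite{Ga}. The case $(n,p)=(1,2)$ of Theorem \ref{thm: main} (1) gives a cocycle condition in terms of input forms in the setting of Sreekantan's question \cite{Sr}, which \cite{Ma2} leaves open.

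The discontinuity of the regularized theta lift, which causes the constants, is well known (\cite{Sc}, \cite{HMP}). CM points are reached by an embedding trick of the kind used in \cite{Bo98} \S 8, \cite{Vi} and \cite{HMP}.

The difficulty in Theorem \ref{thm: main} (2) is that special divisors do not cross normally, so that the graph of a tuple of Borcherds products is not an admissible cycle. Bolbachan \cite{Bol} treats such cycles by changing Bloch's complex. We instead proceed as in the theory of characteristic classes. We take the colimit of the motives of all varieties that have the same configuration of subvarieties and functions as $X$, and compute it by the deformation to the normal cone, as in the purity theorem of \cite{MV}.

\subsection*{Further questions}

The most desirable statement would be that $\delta=0$ for all $m$. For $m\geq6$ we can neither prove nor disprove this. We also have no closed formula for $\delta$. We expect its $j$-th component to involve Goncharov's Grassmannian $j$-logarithm \cite{Go} of $2j$ normal vectors of special divisors. Note finally that Theorem \ref{thm: size} does not assert the non-vanishing of any cycle on $X$.

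\subsubsection*{Organization}

In \S\ref{sec: Borcherds} we normalize Borcherds products in all dimensions $\geq 0$. In \S\ref{sec: complex} we prove Theorem \ref{thm: main} (1). The motive is constructed in \S\ref{sec: motive}, and Theorem \ref{thm: main} (2) is deduced in \S\ref{sec: proof}. Theorem \ref{thm: size} is proved in \S\ref{sec: size}.

\section{Borcherds products}\label{sec: Borcherds}

In this section $L$ is an even lattice of signature $(2,n)$, where $n=0$ is allowed. A \textit{sublattice} always means a primitive one of signature $(2,\ast)$.

\subsection{Input forms}\label{ssec: input}

Let $A_L=L^\vee/L$, and let $\rho_L$ be the Weil representation on $\C A_L$. We denote by $M(L)_*$ the space of weakly holomorphic modular forms $f$ of weight $1-n/2$ and type $\rho_L$ whose Fourier coefficients $c_f(\lambda,m)$ are all rational. (In \cite{Ma2} this is required only of the principal part and $c_f(0,0)$. For $n\leq2$ we thus discard irrational combinations of holomorphic forms.) We put $c_f(x)=c_f(x+L,(x,x)/2)$ for $x\in L^\vee$, and $c_f(x)=0$ for the other $x\in L_\Q$. Let
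\[
k(f)=c_f(0)/2,\qquad M(L)=\ker (k\colon M(L)_*\to\Q).
\]

We use the following duality (\cite{Bo99} Theorem 3.1, with \cite{Mc} for rationality). A finitely supported system of rational numbers $c(\lambda,m)=c(-\lambda,m)$, $m\leq0$, $m\in(\lambda,\lambda)/2+\Z$, comes from some $f\in M(L)_*$ if and only if $\sum c(\lambda,m)c_g(\lambda,-m)=0$ for all holomorphic $g$ of weight $1+n/2$ and type $\rho_L^\vee$. In particular $k\neq 0$, for otherwise a nonzero constant would be such a $g$.

For a sublattice $L'\subset L$ we write $V_{L/L'}=(L')^\perp\cap L_\Q$. Contraction with the theta series of the orthogonal complement gives the quasi-pullback $|_{L'}\colon M(L)_*\to M(L')_*$ (\cite{Ma1}, \cite{Ze}). Explicitly,
\begin{equation}\label{eqn: pullback}
c_{f|_{L'}}(y+L',m)=\sum_{x\mapsto y}c_f\big(x+L,\ m+(x-y,x-y)/2\big),
\end{equation}
where $x\in L^\vee$ runs over the vectors with orthogonal projection $y$. This operation is transitive and does not increase the pole order. We have $c_{f|_{L'}}(y)=\sum_{x\mapsto y}c_f(x)$, and hence
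\begin{equation}\label{eqn: weight}
k(f|_{L'})=k(f)+\sum_{\pm x\in V_{L/L'}}c_f(x).
\end{equation}
Sums and products indexed by $\pm x$ run over nonzero vectors up to sign.

\subsection{Normalization}

The cone $\D_L^\bullet=\{z\in L_\C\mid (z,z)=0,\ (z,\bar z)>0\}$ has two components, exchanged by complex conjugation. The domain $\D_L$ is the projectivization of one of them. Let $R(L)$ be the multiplicative group, tensored with $\Q$, of nonzero homogeneous meromorphic functions $F$ on $\D_L^\bullet$ with $F(\bar z)=\overline{F(z)}$. The \textit{weight} $k$ of $F$ is minus its degree, and we put
\[
\|F\|=|F|\cdot\big((z,\bar z)/4\pi e^{\gamma_0}\big)^{k/2},
\]
where $\gamma_0$ is Euler's constant. Let $\Phi_L(f)$ be the regularized theta lift of \cite{Bo98}.

\begin{proposition}\label{prop: normalization}
There are linear maps $\psi_L\colon M(L)_*\to R(L)$, natural for isometries of lattices, with the following properties.

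(1) $\psi_L(f)$ has weight $k(f)$ and divisor $\sum_{\pm x,\,(x,x)<0}c_f(x)\,x^\perp$. Outside the hyperplanes $x^\perp$ we have $-4\log\|\psi_L(f)\|=\Phi_L(f)$.

(2) For every sublattice $L'\subset L$,
\begin{equation}\label{eqn: restriction}
\psi_{L'}(f|_{L'})=\Big(\psi_L(f)\prod_{\pm x\in V_{L/L'}}(x,z)^{-c_f(x)}\Big)\Big|_{\D^\bullet_{L'}}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the right side of \eqref{eqn: restriction} by $\psi_L(f)\|_{L'}$. By \eqref{eqn: pullback}, the operation $\|$ is transitive, and it produces the weight and divisor prescribed for $f|_{L'}$.

We first show that it also produces the prescribed norm. Put $V=V_{L/L'}$, and let $z_0\in\D^\bullet_{L'}$ be orthogonal to no vector of $L^\vee\setminus V$. At $z_0$ the Siegel theta function factorizes, so the regularized integrals $\Phi_L(f)$ and $\Phi_{L'}(f|_{L'})$ have the same value. By the proof of \cite{Bo98} Theorem 6.2, near $z_0$ the function $\Phi_L(f)$ is the sum of a continuous function and the constant term at $s=0$ of
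\[
\sum_{0\neq x\in V}c_f(x)\int_1^\infty e^{-2\pi a_x y}y^{-1-s}dy,\qquad a_x=2|(x,z)|^2/(z,\bar z).
\]
The constant term of the integral is $0$ if $a_x=0$. As $a_x\to0+$, it is $-\log (2\pi a_x)-\gamma_0+o(1)=-2\log\|(x,z)\|+o(1)$. Hence, as required,
\[
\Phi_{L'}(f|_{L'})(z_0)=\lim_{z\to z_0}\Big(\Phi_L(f)(z)+4\sum_{\pm x\in V}c_f(x)\log\|(x,z)\|\Big).
\]

Call $L$ \textit{large} if $n\geq3$ and $L$ contains a vector $v$ with $(v,v)=2$. For such $L$, \cite{Bo98} Theorem 13.3 gives, after rescaling by a positive constant, an element $F\in R(L)$ satisfying (1). It is unique up to a constant $u$ with $|u|=1$ on one component, and $\bar u$ on the other. Let $\tilde{\rm O}(L)$ be the kernel of ${\rm O}(L)\to{\rm O}(A_L)$. The subgroup preserving the components acts on $F$ by a character, which has finite order by Kazhdan's property (T). The reflection $s_v\in\tilde{\rm O}(L)$ exchanges the components, and $s_v^*F/F$ is locally constant of modulus $1$. Changing $F$ by $u$ multiplies this ratio by $u^{-2}$. Thus exactly one choice of $F$ in $R(L)$ is $\tilde{\rm O}(L)$-invariant, and we call it $\psi_L(f)$. Uniqueness gives linearity and naturality. It also gives (2) when $L$ and $L'$ are both large, because every element of $\tilde{\rm O}(L')$ extends by the identity of $V$ to an element of $\tilde{\rm O}(L)$.

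For arbitrary $L$, the lattice $L^+=L\oplus\langle-2\rangle^{4}$ is large by the four squares theorem. Let $\phi_{0,1}$ be the weak Jacobi form of weight $0$ and index $1$ with $\phi_{0,1}(\tau,0)=12$ (\cite{EZ} \S 9). The theta decomposition of $\phi_{0,1}/12$ is a form $g$ of weight $-1/2$ and type $\rho_{\langle -2\rangle}$ with rational coefficients, whose contraction with the theta series is $1$. So $f^+=f\otimes g^{\otimes 4}\in M(L^+)_*$ satisfies $f^+|_L=f$ and $f^+|_{(L')^+}=(f|_{L'})^+$. We define $\psi_L(f)=\psi_{L^+}(f^+)\|_L$. This is linear and natural, and satisfies (1). By transitivity and the large case, both sides of \eqref{eqn: restriction} are equal to $\psi_{L^+}(f^+)\|_{L'}$.
\end{proof}

Suppose that $V_{L/L'}=\Q l$ is a line. We put
\[
\nu(f)=\sum_{\alpha>0}c_f(\alpha l),\qquad \kappa(f)=\prod_{\alpha>0}\alpha^{c_f(\alpha l)}\in K_1 .
\]
If $f\in M(L)$ and $\nu(f)=0$, then $f|_{L'}\in M(L')$, the constant $\kappa(f)$ is independent of $l$, and \eqref{eqn: restriction} reads
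\begin{equation}\label{eqn: kappa}
\psi_L(f)|_{\D_{L'}}=\kappa(f)\cdot\psi_{L'}(f|_{L'}).
\end{equation}

\begin{example}\label{ex: constant}
Let $L=2U$, so that $\D_L=\mathbb{H}\times\mathbb{H}$, and let $\D_{L'}$ be the diagonal. Let $f_a=q^{-a}+O(q)$ be the modular function of level $1$, and put $f=f_4-f_1$. Then $\nu(f)=0$ and $\kappa(f)=2$. This can be checked directly. Up to a constant of modulus $1$, $\psi_L(f)$ is the modular polynomial
\[
\prod\big(j(z_1)-j((az_2+b)/d)\big),\qquad ad=4,\ \ 0\leq b<d,\ \ \gcd(a,b,d)=1.
\]
On the diagonal, the factor $j(z)-j(z+1/2)$ begins with $2q^{-1}$, and the others have leading coefficient $\pm1$. But the product expansion of $\psi_{L'}(f|_{L'})$ has leading coefficient of modulus $1$. Since $f_1\wedge f_4=f_1\wedge f$, the morphism property in \cite{Ma2} Theorem 1.1 fails on $f_1\wedge f_4$ for $p=n=2$, whatever phases are chosen.
\end{example}

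\section{Borcherds-Gersten complex}\label{sec: complex}

In this section we prove Theorem \ref{thm: main} (1). From now on $L,L',\dots$ are sublattices of $L_0$, and $V_L=V_{L_0/L}$. We will use that the sublattices with $L^\perp\cap L_0$ in a given isometry class form finitely many $\G$-orbits.

\subsection{The complex}

Let $\iota_x$ be the contraction of $\wedge^\bullet M(L)_*$ with the functional $f\mapsto c_f(x)$. These operators anticommute. For $L'\subset L$ of relative corank $1$, let $\iota_\nu$ and $\iota_\kappa$ be the contractions with $\nu$ and $\kappa$. We define
\begin{align*}
\Res^L_{L'}&\colon \wedge^qM(L)\to\wedge^{q-1}M(L'), & \eta&\mapsto(\iota_\nu\eta)|_{L'},\\
\Res'^{L}_{L'}&\colon \wedge^qM(L)\to K_1\otimes\wedge^{q-2}M(L'), & \eta&\mapsto(\iota_\kappa\iota_\nu\eta)|_{L'}.
\end{align*}
Since $\iota_\nu\eta\in\wedge^{q-1}(M(L)\cap\ker\nu)$, these maps take values in the stated spaces and do not depend on $l$.

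Let $\M_p^r$ be the space of $\G$-invariant families $\xi=(\xi_L)$, indexed by the sublattices of corank $r$ and supported on finitely many orbits, with $\xi_L\in\wedge^{p-r}M(L)$. We put
\[
(\partial\xi)_{L'}=\sum_{L\supset L'}\Res^L_{L'}\xi_L,\qquad
(\partial'\xi)_{L'}=\sum_{L\supset L'}\Res'^{L}_{L'}\xi_L .
\]
The sums are finite because $V_{L'}$ is definite. On $\Mh_p=\M_p\oplus(K_1\otimes\M_{p-1})$ we define
\[
\hat\partial(\xi+a\otimes\xi')=\partial\xi+\partial'\xi-a\otimes\partial\xi'.
\]

\begin{remark}
Let $e_L$ be the order of the pointwise stabilizer of $\D_L$ in $\G/\pm1$. For $p\leq n$, the map $\xi\mapsto(\xi_L/e_L)$ identifies $(\M_p,\partial)$ with the complex of \cite{Ma2}. The transfers and ramification indices there appear when the lattices $L\supset L'$ are grouped into orbits of the stabilizer of $L'$.
\end{remark}

\begin{proposition}\label{prop: complex}
We have $\partial\partial=0$ and $\partial'\partial=\partial\partial'$. Hence $\hat\partial\hat\partial=0$.
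\end{proposition}

\begin{proof}
Fix $L''\subset L$ of relative corank $2$, and a nonzero alternating form $\langle\,,\rangle$ on the plane $V=V_{L/L''}$. The intermediate lattices correspond to the lines of $V$. By \eqref{eqn: pullback}, the components from $L$ to $L''$ of our three maps are given by the following operators, followed by $|_{L''}$:
\begin{gather*}
\partial\partial=\sum_{x\nparallel y}\iota_y\iota_x,\qquad
\partial'\partial=\sum_{x\nparallel y,\ x\nparallel z}\langle x,z\rangle\otimes\iota_z\iota_y\iota_x,\\
\partial\partial'=\sum_{y\parallel z,\ x\nparallel z}\langle x,z\rangle\otimes\iota_x\iota_z\iota_y .
\end{gather*}
Here $x,y,z$ run over $(V\setminus0)/\pm1$, and $\langle x,z\rangle$ is taken in $K_1$, where its sign is irrelevant. We have used the freedom in the choice of $l$ to take $\langle x,\cdot\rangle$ as the coordinate on the relevant line.

The first sum vanishes by anticommutativity. In the second, the terms with $y\nparallel z$ cancel under $x\leftrightarrow z$. What remains is the third sum.
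\end{proof}

\subsection{Borcherds lift map}\label{ssec: lift}

Let $\F$ be a set of sublattices contained in finitely many $\G$-orbits. A neat normal subgroup $\G'\subset\G$ of finite index is \textit{deep} for $\F$ if, for $L\in\F$ and $\gamma\in\G'$,
\[
\gamma\D_L\cap\D_L\neq\emptyset\ \Longrightarrow\ \gamma\text{ acts trivially on $V_L$ and on $A_L$.}
\]
The principal congruence subgroup of a sufficiently divisible level $N$ is deep. Indeed, for $x\in V_L\cap L_0$, the vectors $x$ and $\gamma x$ lie in a common negative-definite space. So $\gamma x-x\in NL_0$ has norm at most $4|(x,x)|$ in absolute value, and vanishes for large $N$. Moreover $(\gamma-1)L\subset NL$.

Then $X'=\D/\G'$ is smooth, and the image $X'_L$ of $\D_L$ is a smooth closed subvariety for $L\in\F$. Let $\omega$ be the tautological line bundle. The differentials of the linear forms $(x,z)$ define an isomorphism
\[
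\theta_L\colon V_L\otimes\omega|_{X'_L}\to \mathcal N^\vee_{X'_L/X'}
\]
to the conormal bundle. It is algebraic, being induced by an equivariant map of bundles on the compact dual (\cite{Mi} Chapter III). The form $\psi_{L^+}(f^+)$ is algebraic by the Koecher principle, so by \eqref{eqn: restriction} $\psi_L(f)$ is algebraic too. For $f\in M(L)$ it is an element of $\C(X'_L)^\times$. We define
\[
\psi_L(f_1\wedge\dots\wedge f_q)=\{\psi_L(f_1),\dots,\psi_L(f_q)\},\qquad
\psi_L(a\otimes\eta)=\{a\}\cdot\psi_L(\eta).
\]

\begin{lemma}\label{lem: tame}
The tame symbol along $X'_{L'}\subset X'_L$ sends $\psi_L(\eta+a\otimes\eta')$ to
$\psi_{L'}(\Res\,\eta+\Res'\eta-a\otimes\Res\,\eta')$.
\end{lemma}

\begin{proof}
By linearity we may assume $\eta=f_1\wedge\dots\wedge f_q$ with $\nu(f_i)=0$ for $i>1$. By \eqref{eqn: kappa}, the tame symbol of $\psi_L(\eta)$ is
\[
\nu(f_1)\,\{\kappa(f_2)\psi_{L'}(f_2|_{L'}),\dots,\kappa(f_q)\psi_{L'}(f_q|_{L'})\}.
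\]
Expand this symbol. The term without constants is $\psi_{L'}(\Res\,\eta)$, and the terms with one constant add up to $\psi_{L'}(\Res'\eta)$. The others vanish since $K_2(\Q)$ is torsion. The same expansion applies to $\{a\}\cdot\psi_L(\eta')$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm: main} (1))]
Given $\xi\in\Mh_p^r$, take $\G'$ deep for the support of $\xi$ and for the divisors of the Borcherds products involved. Let $\pi\colon X'\to X$ be the projection, and put
\[
\psi'(\xi)=\sum_{L\bmod\G'}\big(X'_L,\psi_L(\xi_L)\big),\qquad \psi(\xi)=(\deg\pi)^{-1}\pi_*\psi'(\xi).
\]
By the projection formula, $\psi(\xi)$ does not depend on $\G'$. The symbols have no residue along non-special divisors. By deepness, the subvarieties $X'_L$ containing $X'_{L'}$ correspond bijectively to the lattices $L\in\F$ containing $L'$. So $\psi'$ commutes with the differentials by Lemma \ref{lem: tame}. The finite pushforward $\pi_*$ is a morphism of Gersten complexes (\cite{Ro} Proposition 4.6), which completes the proof.
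\end{proof}

\section{The universal motive}\label{sec: motive}

In this section we attach a mixed Tate motive to every suitable finite part of the complexes $\M_p$.

\subsection{Mixed Tate motives}

We work in the stable $\infty$-category of motives over $\Q$ with rational coefficients \cite{CD}. The motive of a smooth $\Q$-scheme $S$ is denoted by $h(S)$, so that
$\Hom(h(S),\Q(p)[2p-m])=\CH^p(S,m)$. For an object $A$ we write $H^i(A,p)=\Hom(\Q(-p),A[i])$.

We recall the following facts from \cite{Le} and \cite{DG} \S\S 1--2. The thick subcategory generated by the $\Q(j)$ has an exact weight filtration $W$, and a $t$-structure whose cohomology functors we denote by $\mathcal H^i$. In the heart there is no $\Ext^i$ for $i\geq2$. The functors $w_p(A)=\Hom(\Q(-p),\gr^W_{2p}A)$ identify the heart with the finite-dimensional graded representations of a free Lie algebra, whose generators in degree $j$ are dual to $K_{2j-1}$. We fix such generators once and for all. If $A$ has weights $<2p$, this gives a functorial isomorphism
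\begin{equation}\label{eqn: Ext}
H^{i+1}(A,p)=\Ext^1(\Q(-p),\mathcal H^iA)\simeq\bigoplus_{j\geq1}K_{2j-1}\otimes w_{p-j}\mathcal H^iA .
\end{equation}

\subsection{Finite systems and their realizations}

\begin{definition}
A \textit{system} $\Sigma=(\G',\F,(M_L))$ consists of a $\G'$-stable set $\F\ni L_0$ of sublattices with finitely many orbits, where $\G'$ is deep for $\F$, and a $\G'$-equivariant family of finite-dimensional subspaces $M_L\subset M(L)_*$, $L\in\F$. We require the following.
\begin{itemize}
\item[(S1)] If two members of $\F$ intersect in a lattice of signature $(2,\ast)$, the intersection belongs to $\F$.
\item[(S2)] $k(M_L)\neq0$, and $M_L|_{L'}\subset M_{L'}$ for $L'\subset L$ in $\F$.
\item[(S3)] If $f\in M_L$, $(x,x)<0$ and $c_f(x)\neq0$, then $L\cap x^\perp\in\F$.
\end{itemize}
\end{definition}

We put $M_L^0=M_L\cap M(L)$. Let $\M_p(\Sigma)$ and $\Mh_p(\Sigma)$ be the complexes of $\G'$-invariant families on $\F$ with values in $\wedge^\bullet M_L^0$. We write $L'\sqsubset L$ if $L'\subset\gamma L$ for some $\gamma\in\G'$. By deepness $\gamma L$ is then unique, and the stabilizer of $L$ in $\G'$ acts trivially on $V_L$ and $M_L$.

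We order systems by shrinking $\G'$ and enlarging $\F$ and the $M_L$. Any finite set of sublattices and forms lies in a $\G$-stable system. To see this, construct $\F$ and $M_L$ by induction on the corank, and choose $\G'$ at the end. At each stage the conditions add only finitely many orbits, since the new spaces $V_L$ are spanned by vectors of $L_0$ of bounded norm. Hence the $\G$-stable systems form a directed set, and
\begin{equation}\label{eqn: exhaust}
\Mh_p=\colim_\Sigma\ \Mh_p(\Sigma)^{\G},\qquad \M_p=\colim_\Sigma\ \M_p(\Sigma)^{\G}.
\end{equation}

For a scheme $U$ with a line bundle $\omega$, let $\tilde U$ be the complement of the zero section. Sections of $\omega^k$ are functions of weight $k$ on $\tilde U$. A nonzero rational function on a smooth variety has an \textit{initial form} along a smooth subvariety. This is a homogeneous rational function on the normal bundle, and it depends multiplicatively on the function.

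\begin{definition}
A \textit{realization} of $\Sigma$ is a smooth separated $\Q$-scheme $S$ of finite type with a line bundle $\omega$ and the following $\G'$-invariant data, indexed by $L\in\F$.
\begin{itemize}
\item[(R1)] Smooth closed subschemes $S_L$, possibly empty, with $S_{L_0}=S$. For each $s\in S$ there is $L_s\in\F$ such that $s\in S_L$ if and only if $L_s\sqsubset L$. We denote by $S_L^\circ\subset S_L$ the open subset where $L_s\in\G'L$.
\item[(R2)] Isomorphisms $\theta_L\colon V_L\otimes\omega|_{S_L}\to\mathcal N^\vee_{S_L/S}$, compatible with the inclusions $V_L\subset V_{L'}$ for $L'\subset L$.
\item[(R3)] Linear maps $\Psi_L\colon M_L\to\mathcal O(\tilde S_L^\circ)^\times$, with $\Psi_L(f)$ of weight $k(f)$, such that for $L'\subset L$ the initial form of $\Psi_L(f)$ along $\tilde S_{L'}$ is
\[
\Psi_{L'}(f|_{L'})\prod_{\pm x\in V_{L/L'}}\theta_{L'}(x)^{c_f(x)}.
\]
\end{itemize}
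A morphism of realizations is a map $g\colon S'\to S$ with an isomorphism $g^*\omega\simeq\omega'$, such that $g^{-1}S_L=S'_L$ as schemes and $\theta_L,\Psi_L$ pull back to $\theta'_L,\Psi'_L$. We denote this category by $\CC_\Sigma$.
\end{definition}

The same definition makes sense over $\C$. By Proposition \ref{prop: normalization}, the variety $X'$ with the data $(X'_L,\theta_L,\psi_L)$ is a realization over $\C$.

For $\Sigma\leq\Sigma_1$ there is a forgetful functor $\CC_{\Sigma_1}\to\CC_\Sigma$. It keeps $S$, discards the extra lattices and forms, and merges the disjoint subschemes $S_L$ belonging to one $\G'$-orbit. By (S3), the remaining functions have order $0$ along the discarded divisors, so they are units on the new open strata.

\begin{definition}
The \textit{universal motive} of $\Sigma$ is
\[
\T_\Sigma=\colim_{S\in\CC_\Sigma}h(S).
\]
It is filtered by the colimits of $h(F_rS)$, where $F_rS\subset S$ is the complement of the $S_L$ of codimension $>r$.
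\end{definition}

\subsection{The graded pieces}

\begin{proposition}\label{prop: graded}
We have
\[
\gr_r\T_\Sigma\simeq\bigoplus_{L}\ \bigoplus_{q\geq0}(\wedge^qM_L^0)^\vee(q+r)[q+2r],
\]
where $L$ runs over the $\G'$-orbits of corank $r$ in $\F$. On every realization, the class attached to $f_1\wedge\dots\wedge f_q$ restricts to the product of the units $\Psi_L(f_i)$ on $S_L^\circ$. In particular $\T_\Sigma$ is a mixed Tate motive.
\end{proposition}

\begin{proof}
\begin{step}
\textit{Localization.}
Let $\CC_L\subset\CC_\Sigma$ be the full subcategory where $S_{L_1}=\emptyset$ unless $L\sqsubset L_1$. On it we put $Q(S)=h(S)/h(S\setminus S_L)$. The inclusion has a right adjoint $S\mapsto S^{(L)}$, which removes the other $S_{L_1}$. By excision, $h(F_rS)/h(F_{r-1}S)=\bigoplus_LQ(S^{(L)})$. Right adjoint functors are cofinal, so
\[
\gr_r\T_\Sigma=\bigoplus_L\ \colim_{\CC_L}Q .
\]
\end{step}

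\begin{step}
\textit{Linear models.}
Let $\mathcal B$ be the category of triples $(U,\omega,\Psi)$, where $U$ is smooth over $\Q$ and $\Psi\colon M_L\to\mathcal O(\tilde U)^\times$ is linear with $\Psi(f)$ of weight $k(f)$. We have the functor $\beta\colon\CC_L\to\mathcal B$, $S\mapsto(S_L,\omega,\Psi_L)$.

In the other direction, let $\sigma(U)$ be the vector bundle $\mathrm{Spec}\,\mathrm{Sym}(V_L\otimes\omega)$ over $U$. For $L_1\supset L$ in $\F$, let $\sigma(U)_{L_1}$ be the subbundle on which $V_{L_1}$ vanishes. We give it the tautological $\theta_{L_1}$ and the functions
\[
\Psi_{L_1}(f)=\Psi(f|_L)\prod_{\pm x\in V_{L_1/L}}x^{c_f(x)}.
\]
Then (R1) follows from (S1), and (R3) from (S3) and \eqref{eqn: pullback}. We obtain a functor $\sigma\colon\mathcal B\to\CC_L$ with $\beta\sigma=\mathrm{id}$.
\end{step}

\begin{step}
\textit{Deformation to the normal cone.}
For $S\in\CC_L$, let $t\colon D(S)\to\mathbb A^1$ be the deformation to the normal cone of $S_L$. For $L_1\supset L$, let $D(S)_{L_1}$ be the deformation space of the pair $(S_{L_1},S_L)$. We equip it with
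\[
t^{-1}\theta_{L_1}\qquad\text{and}\qquad t^{\,k(f)-k(f|_L)}\,\Psi_{L_1}(f).
\]

We check that $D(S)\in\CC_L$. Locally on $S$, there are equations $y_i$ of $S_L$ such that $S_{L_1}$ is cut out by some of them. The corresponding $y_i/t$ cut out $D(S)_{L_1}$, and this gives (R2). By (R2) for $S$, the isomorphism $\theta_L$ identifies the fiber $t=0$ and its subschemes with $\sigma\beta(S)$. This gives (R1).

By (R3) and \eqref{eqn: weight}, the initial form of $\Psi_{L_1}(f)$ along $\tilde S_L$ has degree $k(f|_L)-k(f)$. Hence the rescaled function has order $0$ along $t=0$, and is a unit on the open stratum. Its restriction to $t=0$ is that initial form, which is the function of $\sigma\beta(S)$. The identities in (R3) may be checked where $t\neq0$, and there the powers of $t$ match by \eqref{eqn: weight}.

Thus $D$ is an endofunctor of $\CC_L$, and the fibers at $1$ and $0$ give natural transformations
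\[
\mathrm{id}\longrightarrow D\longleftarrow\sigma\beta .
\]
Both become equivalences after applying $Q$, by homotopy purity (\cite{MV} \S 3, Proposition 2.24). Therefore the map $\colim_{\CC_L}Q\sigma\beta\to\colim_{\CC_L}Q$ induced by the functor $\sigma\beta$ is an equivalence, as is the one induced by the identity functor. Now consider the maps induced by $\sigma$, $\beta$ and $\sigma$:
\[
\colim_{\mathcal B}Q\sigma\to\colim_{\CC_L}Q\sigma\beta\to\colim_{\mathcal B}Q\sigma\to\colim_{\CC_L}Q .
\]
The first two compose to the identity and the last two to an equivalence. Hence all three are equivalences.
\end{step}

\begin{step}
\textit{Tori.}
The Thom isomorphism gives $Q\sigma(U)\simeq h(U)(r)[2r]$. It is an equivalence of diagrams on $\mathcal B$, because the Thom class lies in the space of maps $Q\sigma(U)\to\Q(r)[2r]$, which is discrete.

By definition, $\colim_{\mathcal B}h(U)$ is the motive of the stack classifying pairs $(\omega,\Psi)$. Recall that our groups of units are tensored with $\Q$. So this stack is the filtered colimit of $[\Hom(P,\Gm)/\Gm]$ over shrinking lattices $P\subset M_L$ with $k(P)\subset\Z$, where $\Gm$ acts through $k$. By (S2) we have $k(P)=e\Z$ with $e>0$. Hence the quotient is $\Hom(P\cap M_L^0,\Gm)\times B\mu_e$. Its rational motive is $\bigoplus_q(\wedge^qM_L^0)^\vee(q)[q]$, with the decomposition given by products of characters, and the transition maps are equivalences. \qedhere
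\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm: main} (2)}\label{sec: proof}

We first treat one system, then pass to the limit and map to $X$. Let $\mathbf H_\Sigma$ be the dual of $\T_\Sigma$.

\subsection{The spectral sequence}\label{ssec: ss}

By Proposition \ref{prop: graded}, the filtration gives a spectral sequence
\begin{equation}\label{eqn: ss}
E_1^{r,s}=\bigoplus_{j\geq0}H^{s-p+j}(\Q,\Q(j))\otimes\M^r_{p-j}(\Sigma)\ \Longrightarrow\ H^{r+s}(\mathbf H_\Sigma,p).
\end{equation}
The $j$-th summand comes from weight $2(p-j)$. The motivic cohomology of $\Q$ is $\Q$ in degree $0$ for $j=0$, and $K_{2j-1}$ in degree $1$ for $j>0$. So the top row $s=p$ consists of the summands $j=0,1$, and it is $\Mh_p(\Sigma)$ as a graded space.

For every realization $S$, \eqref{eqn: ss} maps to the coniveau spectral sequence of $S$. The top row maps to the Gersten complex of $S$ by the symbols of the $\Psi_L(f)$.

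\begin{lemma}\label{lem: d1}
On the top row, $d_1=\hat\partial$, with the sign convention that identifies the top row of the coniveau spectral sequence with the Gersten complex.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem: tame} uses only (R3). So $d_1\xi$ and $\hat\partial\xi$ have the same image in the Gersten complex of every realization. To compare their $L'$-components, take the linear model $\sigma(U)$ for $L'$ over the torus $U=\Hom(P,\Gm)$, where $P\subset M_{L'}$ is a lattice as above. Here $\omega$ is trivial and $\Psi$ is given by the characters. The symbol map
\[
\wedge^qM_{L'}^0\oplus (K_1\otimes\wedge^{q-1}M_{L'}^0)\to K^M_q\Q(U)
\]
is injective, as one sees by taking iterated residues along the coordinates.
\end{proof}

\subsection{The exact sequence}\label{ssec: exact}

Write $\mathbf H=\mathbf H_\Sigma$. The weight filtration is exact, so we may apply it to the filtered object $\mathbf H$. For $\mathbf H/W_{2p-4}\mathbf H$, only the top row of \eqref{eqn: ss} remains. Hence
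\[
H^{p+r}(\mathbf H/W_{2p-4}\mathbf H,\,p)=H^r\Mh_p(\Sigma),
\]
and the natural map to this group from $H^{p+r}(\mathbf H,p)$ is the edge map of \eqref{eqn: ss}. For $\mathbf H/W_{2p-2}\mathbf H$, only the quotient $\M_p(\Sigma)$ of the top row remains. Hence, for every $p$,
\[
w_p\mathcal H^{p+r}\mathbf H=H^{p+r}(\mathbf H/W_{2p-2}\mathbf H,\,p)=H^r\M_p(\Sigma).
\]
Substituting this into \eqref{eqn: Ext}, we find
\[
H^{2p-m+1}(W_{2p-4}\mathbf H,\,p)\simeq\bigoplus_{j\geq2}K_{2j-1}\otimes H^{p-m+j}\M_{p-j}(\Sigma).
\]
The $j$-th term vanishes if $j$ is even. It also vanishes if $2j>m$, since $\M_{p-j}$ has no term in degrees $>p-j$. So the triangle $W_{2p-4}\mathbf H\to\mathbf H\to\mathbf H/W_{2p-4}\mathbf H$ gives the exact sequence of Theorem \ref{thm: main} for $\Sigma$.

For $\Sigma\leq\Sigma_1$, the forgetful functor induces a filtered map $\T_{\Sigma_1}\to\T_\Sigma$. A discarded stratum of codimension $r$ lies in the open set $F_{r-1}S$ of $\Sigma$. Together with the description of the classes in Proposition \ref{prop: graded}, this shows that the dual map induces the inclusions $\M_p(\Sigma)\subset\M_p(\Sigma_1)$. If $\Sigma$ is $\G$-stable, the finite group $\G/\G'$ acts on $\CC_\Sigma$ by relabeling, hence on the exact sequence. We define
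\[
\SH^p(m)=\colim_\Sigma\ H^{2p-m}(\mathbf H_\Sigma,p)^{\G},
\]
where $\Sigma$ runs over the $\G$-stable systems. Taking invariants and filtered colimits is exact. So \eqref{eqn: exhaust} yields the required long exact sequence.

\subsection{The map to higher Chow groups}

The realization $X'$ over $\C$ involves finitely many algebraic data. It is therefore the base change of some $S\in\CC_\Sigma$ which is smooth over a finitely generated smooth $\Q$-subalgebra of $\C$. Any two such models are dominated by a third. Hence the composition
\[
H^{2p-m}(\mathbf H_\Sigma,p)\to\CH^p(S,m)\to\CH^p(X',m)\xrightarrow{(\deg\pi)^{-1}\pi_*}\CH^p(X,m)
\]
is independent of $S$.

For $\Sigma\leq\Sigma_1$, the covering $X'_1\to X'$ is a morphism of realizations of $\Sigma$. By the projection formula, the maps above are compatible with the transition maps, and they define $\SH^p(m)\to\CH^p(X,m)$.

Finally, \eqref{eqn: ss} maps to the coniveau spectral sequence of $X'$, by $\psi'$ on the top row. The finite pushforward $\pi_*$ respects the coniveau spectral sequences. Comparing the edge maps gives the commutative square. This proves Theorem \ref{thm: main}. \qed

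\section{Size of the cohomology}\label{sec: size}

In this section we prove Theorem \ref{thm: size} by comparing dimensions. Fix an integer $N\geq n+2$, and let $F(L)\subset M(L)_*$ be the space of forms with pole order $\leq N$. Implied constants depend only on $L_0,\G,p,N$. We use the classical bound $O(B^{(r+1)/2})$, given by Minkowski reduction, for the number of classes of definite integral lattices of rank $r$ and determinant $O(B)$.

\subsection{Dimension estimates}

\begin{lemma}\label{lem: dimension}
(1) $\dim F(L)\ll|A_L|$.

(2) $\dim F(L)^G\geq|A_L|/|G|$ for any group $G\subset{\rm O}(A_L)$ containing $-1$.

(3) If $I_L$ is the image of $M(L_0)_*\to M(L)_*$, then $\dim (I_L\cap F(L))\ll1$.
\end{lemma}

\begin{proof}
A vector-valued form of weight $w$ which vanishes to order $>w/12$ at the cusp is zero, by the maximum principle applied to its quotient by $\Delta^{w/12}$. Let $F_a$ be the space of forms with pole order $\leq a$, for $a\in\Z$. Then $F_{-1}=0$, and the leading coefficients embed $F_a/F_{a-1}$ in the even part of $\Q A_L$. This gives (1).

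A holomorphic form of the dual weight is determined by its coefficients of index $\leq N-1$. So the embedding is surjective for $a=N$ by the duality in \S\ref{ssec: input}. This gives (2).

Multiplication by the modular function $j$ preserves leading coefficients. Hence elements of $F_a$ which are linearly independent modulo $F_{a-1}$ are independent over $\Q[j]$. The $\Q[j]$-module $I_L$ is a quotient of $M(L_0)_*$, so it has rank $\leq|A_{L_0}|$. Therefore $\dim(I_L\cap F_N)\leq(N+1)|A_{L_0}|$.
\end{proof}

The $L$-component of a coboundary in $\M_p^1$ lies in $\wedge^{p-1}I_L$. By (3), if it also lies in $\wedge^{p-1}F(L)$, it is confined to a space of bounded dimension.

\subsection{Proof of Theorem \ref{thm: size} (1)}

Let $\Lambda_L=V_L\cap L_0^\vee$. We call the map $\Lambda_L\to A_{L_0}$ the \textit{type} of $L$. An isomorphism of types is a compatible pair of isometries of the source and the target.

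Since $\Lambda_L$ is primitive in $L_0^\vee$, the projection $L_0\to\Lambda_L^\vee$ is surjective. So $x\mapsto(x+L_0,x_{V_L})$ identifies $L_0^\vee/L$ with
\[
E_L=\{(\mu,v)\in A_{L_0}\times V_L\mid (\mu,y)\equiv(v,y)\bmod\Z\ \text{ for all } y\in\Lambda_L\}.
\]
We have $L^\vee=L_0^\vee/\Lambda_L$. Hence $A_L=E_L/\Lambda_L$ and $|A_L|=|A_{L_0}|\cdot|\det\Lambda_L|$, and an isomorphism of types induces an isometry of the discriminant forms.

The lattices $L\supset L'$ correspond to the subspaces of $V_{L'}$. The map $\Res^L_{L'}$ is determined by the group $L^\vee/L'=E_{L'}/\Lambda_L$ with its maps to $A_L$, $A_{L'}$ and $V_{L/L'}$. Consequently the families which are invariant under all isomorphisms of types form a subcomplex of $\M_p$.

Let $\tau(B)$ be the number of types of corank $1$ with $B\leq|A_L|\leq2B$. Let $Y_B\subset\M_p^1$ be the space of families in this subcomplex which are supported on these types and take values in $\wedge^{p-1}(F(L)\cap M(L))$. The automorphism groups of these types have bounded order. By Lemma \ref{lem: dimension} (2), for large $B$,
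\[
\dim Y_B\gg\tau(B)B^{p-1}.
\]
The coboundaries in $Y_B$ form a space of dimension $O(\tau(B))$.

If $\xi\in Y_B$ and $(\partial\xi)_{L'}\neq0$, then $L'=L\cap x^\perp$ for some $L$ in the support of $\xi$ and some $x\in L^\vee$ with $|(x,x)|\leq2N$. Thus $|A_{L'}|\leq4NB$. There are $O(B^{3/2})$ such types of corank $2$. By Lemma \ref{lem: dimension} (1),
\[
\dim\partial Y_B\ll B^{3/2}\cdot B^{p-2}=B^{p-1/2}.
\]

If $n\geq2$, the lattice $L_0^\vee$ contains a primitive negative-definite binary lattice. This has $\gg B$ primitive vectors with norm in the relevant range, and represents each value $O(B^{1/4})$ times. Hence $\tau(B)\gg B^{3/4}$, and the cocycles in $Y_B$ span a subspace of $H^1\M_p$ of dimension $\gg B^{p-1/4}$. If $n=1$, then $\partial Y_B=0$, and $\tau(B)>0$ for arbitrarily large $B$. In both cases the dimension of $H^1\M_p$ is infinite. \qed

\subsection{Support of the obstruction}

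Now let $L_0$ be unimodular, so that $n\equiv 2 \bmod 8$. There is a form $f_0=E_4^a/\Delta^b\in M(L_0)_*$ with $b\geq1$, and we enlarge $N$ so that $N\geq b$. The coefficients of $f_0$ are positive. So $k(f_0|_L)>0$ by \eqref{eqn: weight}, and $k(F(L))\neq0$ for every $L$.

We write $L'\preceq L$ if $L'$ is obtained from $L$ by a sequence of steps $L_1\mapsto L_1\cap x^\perp$ with $x\in L_1^\vee$ and $-2N\leq(x,x)<0$. Orthogonal projection does not increase the length of a vector in a negative-definite space. Hence, for any sublattice $L_2$ such that $L_2\cap L'$ has signature $(2,\ast)$,
\begin{equation}\label{eqn: chain}
L'\preceq L\ \Longrightarrow\ L_2\cap L'\preceq L_2\cap L .
\end{equation}
Let $\F_B$ be the set of all $L'\preceq L$, where $L$ has corank $1$ and $|A_L|\leq2B$. Let $\M_{p,B}\subset\M_p$ be the subcomplex of families supported on $\F_B$ with values in $\wedge^\bullet(F(L)\cap M(L))$.

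\begin{lemma}\label{lem: support}
If $\xi\in\M_{p,B}$ and $\hat\partial\xi=0$, then $\delta[\xi]$ is represented by a cocycle in $\bigoplus_jK_{2j-1}\otimes\M_{p-j,B}$.
\end{lemma}

\begin{proof}
Choose $\G'$ deep for $\F_B$ and for all $L\preceq L_0$. For $L\in\F_B$, let $\Sigma(L)$ consist of the lattices $L'$ with $L'\preceq L_0$ or $L'\preceq\gamma L$ for some $\gamma\in\G'$, together with the spaces $M_{L'}=F(L')$. By \eqref{eqn: chain} and deepness, this is a system, and its members contained in $L$ are exactly the $L'\preceq L$.

Let $\mathbf H_L$ be the dual of
\[
\colim_{S\in\CC_{\Sigma(L)}}h(S)/h(S\setminus S_L).
\]
Its graded pieces are the duals of those summands in Proposition \ref{prop: graded} which are indexed by $L'\preceq L$. For $L'\preceq L$ we have $\Sigma(L')\leq\Sigma(L)$ and $S_{L'}\subset S_L$. So $L\mapsto\mathbf H_L$ is a functor on the finite poset $(\F_B/\G',\preceq)$. It maps to $\mathbf H_\Sigma$ for any $\G$-stable system $\Sigma$ containing all $\Sigma(L)$.

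Let $\mathbf H'$ be the colimit of this functor. The graded piece indexed by $L'$ is a functor which vanishes outside $\{L\succeq L'\}$ and takes the arrows of this subset to equivalences. It is thus the left Kan extension of its value at $L'$, and contributes that value exactly once to $\mathbf H'$.

Therefore \S\ref{ssec: ss} and \S\ref{ssec: exact} apply to $\mathbf H'\to\mathbf H_\Sigma$, with $\M_p(\Sigma)$ replaced by its subcomplex of $\G'$-invariant families on $\F_B$ with values in $\wedge^\bullet(F(L)\cap M(L))$. The naturality of $\delta$ and averaging over $\G/\G'$ prove the lemma.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm: size} (2))]
Here $n\geq10$. For $r<n/2$, a negative-definite even lattice of rank $r$ embeds primitively in $L_0$, uniquely up to isometries of $L_0$ (\cite{Ni} \S 1.14). Every $L\in\F_B$ has $|A_L|\ll B$. Lemma \ref{lem: dimension} now gives, for large $B$,
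\[
\dim\M^1_{p,B}\gg B^p,\qquad \dim\M^r_{p',B}\ll B^{(r+1)/2+p'-r}\quad(r<n/2,\ p'\leq p).
\]

We impose three linear conditions on $\xi\in\M^1_{p,B}$.
\begin{enumerate}
\item The condition $\partial\xi=0$ has codimension $O(B^{p-1/2})$.
\item The condition $\partial'\xi=0$ has codimension $O(B^{1/2}\cdot B^{p-3/2})$. Indeed, take $l$ primitive in $L^\vee$. Then $|(l,l)|\geq1/|A_L|$, so the integers $\alpha$ occurring in $\kappa$ are $O(B^{1/2})$.
\item Given the first two, the condition $\delta[\xi]=0$ has codimension at most $\sum_{j\geq3}\dim\M^{1+j}_{p-j,B}$ by Lemma \ref{lem: support}. A nonzero term has $1+j\leq(p+1)/2<n/2$, so this sum is $O(B^{p-9/2})$.
\end{enumerate}
The solutions form a space of dimension $\gg B^p$, and their classes lift to $\SH^p(p-1)$ by Theorem \ref{thm: main}. Those which are coboundaries in $\M_p$ form a space of dimension $O(B)$. Letting $B\to\infty$ completes the proof.
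\end{proof}

\end{document}
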